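# The Goodwillie tangent structure is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Burke and Ching proved that Lurie's tangent bundle functor $T$ underlies a tangent structure on the ∞-category of differentiable ∞-categories, and conjectured that this structure is unique. We prove that the space of tangent structures whose tangent functor is equivalent to $T$ is contractible. If the equivalence with $T$ is part of the data, the space is instead the Picard space of the sphere spectrum. We also classify all natural transformations between the associated Weil functors: they are the maps of Weil algebras with coefficients in countable spectra.

## 1. Introduction

An ∞-category is *differentiable* if it has finite limits and sequential colimits, and these commute. Let $\mathbb X$ be the ∞-category of differentiable ∞-categories and functors preserving sequential colimits. Let $\mathcal S$ be the ∞-category of finite pointed spaces. Lurie's tangent bundle [HA, §7.3.1] is the endofunctor of $\mathbb X$ given by
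$$T\mathcal C=\operatorname{Exc}(\mathcal S,\mathcal C),\qquad T(F)(H)=P_1(FH).$$
Its projection $p\colon T\to\mathrm{Id}$ is evaluation at the point.

For a finite set $J$, put $W^J=\mathbb N[x_j:j\in J]/(x_jx_{j'}:j,j'\in J)$, and put $W=\mathbb N[x]/(x^2)$. A *Weil algebra* is a finite tensor product $A=W^{I_1}\otimes\dots\otimes W^{I_r}$. We call the sets $I_k$ its *blocks* and write $M_A$ for its set of nonzero monomials.

Weil algebras form a monoidal ∞-category $\mathrm{Weil}_\infty$ [BBC, Ch. 2]. A *tangent structure* on $\mathbb X$ is a monoidal functor
$$\Phi\colon\mathrm{Weil}_\infty\to\operatorname{End}(\mathbb X)$$
carrying the tangent pullbacks, recalled in §2, to objectwise pullbacks. Tangent structures form a union of components of the space of monoidal functors.

### Previous results

The main theorem of Bauer, Burke and Ching [BBC, Theorem 7.15] says that $(T,p)$ extends to a tangent structure $\Phi_0$, the *Goodwillie tangent structure*. We write $T^A=\Phi_0(A)$. They also construct this structure on the $(\infty,2)$-category of differentiable ∞-categories [BBC, Ch. 12]. In their introduction, and again after the main theorem, they conjecture that the space of tangent structures extending $T$ and $p$ is contractible.

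Later work treats dual structures on ∞-toposes (Ching [C]) and differential bundles (Arro and Ching [ArC]). In ordinary category theory, Lanfranchi and Lemay [LL] classified the representable tangent structures on affine schemes. To my knowledge the uniqueness conjecture has remained open, and the natural transformations $T^A\to T^B$ have not been determined.

### New results

**Theorem A (uniqueness).**

1. The space of tangent structures $\Phi$ on $\mathbb X$ for which $\Phi(W)$ is equivalent to $T$ is contractible.
2. The space of tangent structures equipped with an equivalence between their tangent functor and projection and the pair $(T,p)$ is equivalent to $\operatorname{Pic}(\mathbb S)\simeq\mathbb Z\times BGL_1(\mathbb S)$.
3. Both statements also hold for the $(\infty,2)$-category of differentiable ∞-categories.

This settles both readings of the conjecture. It is true if "extending $T$ and $p$" is a property, and false if the identification with $(T,p)$ is specified.

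Let $\mathcal R$ be the ∞-category of spectra with countable homotopy groups. In §3 we define symmetric monoidal ∞-categories $\mathcal R[A]$, such as $\mathcal R[x]/(x^2)$. They form an ∞-category $\mathrm{Weil}_{\mathcal R}$ of augmented commutative $\mathcal R$-algebras.

**Theorem B (all natural operations).** The Goodwillie tangent structure extends to a fully faithful monoidal functor
$$\mathrm{Weil}_{\mathcal R}\to\operatorname{End}(\mathbb X),\qquad \mathcal R[A]\mapsto T^A .$$
Explicitly, let $A$ have generators $x_1,\dots,x_n$. Then $\operatorname{Map}(T^A,T^B)$ is the ∞-groupoid of families of countable spectra $(E_{i,m})$, indexed by $1\le i\le n$ and $m\in M_B\smallsetminus\{1\}$, such that
$$E_{i,m}\otimes E_{j,m'}\simeq 0\quad\text{whenever } x_ix_j=0 \text{ in }A\text{ and } mm'\neq0\text{ in }B. \tag{$*$}$$

The second ingredient of Theorem A concerns $\mathrm{Weil}_\infty$ alone. The term "rank one" is defined in §5.

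**Theorem C (rigidity).** Let $\mathcal V$ be a semiadditive presentably symmetric monoidal ∞-category. The space of rank one symmetric monoidal functors $\mathrm{Weil}_\infty\to\mathcal V$ is contractible.

**Sources of ideas.** Theorem B is modelled on the classical description of Weil functors on manifolds, due to Eck, Kainz–Michor and Luciano [KMS, §35]. As in that theory, we present $T^A$ by jets and evaluate on the ring of scalars. Condition (b) in §5 resembles the solidity condition of [LL]. The map $\kappa$ in §5 is used in [BBC, Ch. 5] to study tangent spaces. The higher coherences in Theorem C are handled by Robalo's description of the inversion of an object [R].

## 2. Conventions and quoted results

Objects of $\mathbb X$ are small relative to a fixed universe. A *monomorphism* of spaces is an inclusion of a union of components. We write $\operatorname{Fun}_\omega(\mathcal D,\mathcal C)$ for the functors preserving sequential colimits. For $\mathcal C,\mathcal D\in\mathbb X$ this is differentiable, with finite limits and sequential colimits computed objectwise.

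### Weil algebras

We use the following facts from [BBC, Chs. 1–2 and Appendix C].

**(W1)** The object $\mathbb N$ is a zero object of $\mathrm{Weil}_\infty$, and $\otimes$ is the coproduct. We write $\eta\colon\mathbb N\to A$ and $\epsilon\colon A\to\mathbb N$ for the unique maps. The space $\operatorname{Map}(A,B)$ is the groupoid of families of finite sets $(K_{i,m})_{m\in M_B\smallsetminus\{1\}}$ for which $x_i\mapsto\sum_m|K_{i,m}|\,m$ is a homomorphism. Composition is substitution.

**(W2)** The *tangent pullbacks* are the product squares $W^{J\sqcup J'}=W^J\times_{\mathbb N}W^{J'}$ and the fibre sequence
$$W^{\{1,2\}}\xrightarrow{\ \mu\ }W\otimes W\xrightarrow{1\otimes\epsilon}W .$$
Here $W\otimes W=\mathbb N[a,b]/(a^2,b^2)$, $\mu(x_1)=ab$ and $\mu(x_2)=b$. The *vertical lift* is $\ell\colon W\to W\otimes W$, $x\mapsto ab$.

**(W3)** Let $\mathrm{CMon}$ be the ∞-category of $E_\infty$-monoids in spaces. There is a symmetric monoidal functor $U\colon\mathrm{Weil}_\infty\to\mathrm{CMon}$, with $U(A)$ free on $M_A$. It sends a morphism to its underlying span $M_A\leftarrow K\to M_B$. The full subcategory $\mathrm{Sq}\subset\mathrm{Weil}_\infty$ on the objects $W^J$ is $\operatorname{Span}(\mathrm{Fin})$.

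### The Goodwillie structure

If $A$ has $n$ generators, then $T^A\mathcal C\subset\operatorname{Fun}(\mathcal S^n,\mathcal C)$ consists of the functors that are excisive in each block of variables. This subcategory is closed under finite limits and sequential colimits. Its inclusion has a left exact left adjoint $P_A$, the composite of the excisive approximations $P_1^I$ over the blocks $I$.

**(T1)** Postcomposition with a morphism of $\mathbb X$ preserves $P_A$-equivalences [BBC, Lemma 8.10 and its proof].

**(T2)** The functor $T^A$ is constructed by localizing $\operatorname{Fun}(\mathcal S^n,-)$ objectwise [BBC, Ch. 9]. Thus $P_A\colon\operatorname{Fun}(\mathcal S^n,-)\to T^A$ is a natural transformation. Both functors preserve finite products.

**(T3)** A morphism $\phi=(K_{i,m})\colon A\to B$ acts by $H\mapsto P_B(H\tilde\phi)$, where $\tilde\phi_i(Y)=\bigvee_m(K_{i,m})_+\wedge Y^m$. Here $Y^m$ is the smash product of the variables occurring in $m$ [BBC, Ch. 8].

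### Goodwillie calculus

Let $\mathcal D$ be pointed with finite colimits, let $\mathcal C$ be pointed and differentiable, and let $F\colon\mathcal D\to\mathcal C$ be reduced.

**(G1)** If $e\colon\mathcal S^n\to\mathcal D$ is reduced, then $Fe\to(P_NF)e$ is a $P_N$-equivalence ([BBC, Lemma 7.8], after [AC, 3.1]).

**(G2)** A functor that is excisive in each of $s$ variables is $s$-excisive [HA, 6.1.3.4].

**(G3)** For $k\geq1$ there is a fibre sequence $P_kF\to P_{k-1}F\to H$ with $H$ a $k$-homogeneous functor [HA, 6.1.2.4].

**(G4)** Such an $H$ has the form $\Omega^\infty\big(\Lambda(X,\dots,X)_{h\Sigma_k}\big)$. Here $\Lambda\colon\mathcal D^k\to\operatorname{Sp}(\mathcal C)$ is symmetric multilinear, and $\operatorname{cr}_kH\simeq\Omega^\infty\Lambda$ [HA, 6.1.2.9 and §6.1.4].

### Cocartesian monoidal structures

Call a monoidal ∞-category *cocartesian* if its unit is initial and the resulting maps $X\to X\otimes Y\leftarrow Y$ always exhibit a coproduct.

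**Lemma 2.1.** Let $\mathcal M,\mathcal N$ be cocartesian monoidal ∞-categories. The forgetful map identifies the space of monoidal functors $\mathcal M\to\mathcal N$ with the space of functors preserving finite coproducts.

*Proof.* Let $\mathrm{Cat}^{\sqcup}$ be the ∞-category of ∞-categories with finite coproducts and functors preserving them. Its finite products are computed in $\mathrm{Cat}_\infty$. The units and multiplications of $\mathcal M$ and $\mathcal N$ are morphisms of $\mathrm{Cat}^\sqcup$, and so is every monoidal functor between them. The space in question is therefore a mapping space of monoids in $\mathrm{Cat}^\sqcup$. Since $\mathrm{Cat}^\sqcup$ is semiadditive, the forgetful functor from its monoids is an equivalence [HA, 2.4.3.9]. ∎

We also use the standard fact that *symmetric* monoidal functors $(\mathcal M,\sqcup)\to\mathcal V$ are the same as functors $\mathcal M\to\operatorname{CAlg}(\mathcal V)$ preserving finite coproducts [HA, 2.4.3.18, 3.2.4.7].

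## 3. Weil algebras over spectra

The objects of $\mathcal R$ are the $\omega_1$-compact spectra, equivalently the sequential colimits of finite spectra.

Let $\mathrm{St}$ be the ∞-category of small stable ∞-categories with countable colimits, and functors preserving countable colimits. Every object of $\mathrm{St}$ is differentiable. The functor $\operatorname{Ind}_{\omega_1}$ identifies $\mathrm{St}$ with the $\omega_1$-compactly generated stable ∞-categories and the left adjoints preserving $\omega_1$-compact objects. The ∞-category $\mathrm{St}$ is semiadditive and presentably symmetric monoidal, with unit $\mathcal R$ [HA, §§4.8.1, 5.3.2].

**Lemma 3.1.** Let $A$ have generators $x_1,\dots,x_n$. There is an algebra $\mathcal R[A]\in\operatorname{CAlg}(\mathrm{St})$, containing objects also denoted $x_i$, with the following properties.

1. The functor $\mathcal R^{M_A}\to\mathcal R[A]$, $(E_m)\mapsto\bigoplus_m E_m\otimes m$, is an equivalence.
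2. For $\mathcal D\in\operatorname{CAlg}(\mathrm{St})$, evaluation at the $x_i$ is a monomorphism $\operatorname{Map}(\mathcal R[A],\mathcal D)\to(\mathcal D^\simeq)^n$. Its image consists of the tuples with $d_i\otimes d_j\simeq0$ whenever $x_ix_j=0$ in $A$.

*Proof.* The free stable presentably symmetric monoidal ∞-category on $n$ objects is
$$\operatorname{Fun}((\mathrm{Fin}^\simeq)^n,\mathrm{Sp})=\prod_{k\in\mathbb N^n}\operatorname{Fun}(B\Sigma_{k_1}\times\dots\times B\Sigma_{k_n},\mathrm{Sp}),$$
with Day convolution. The factor indexed by $k$ is generated under colimits and shifts by the monomial $x^k$.

The localizing tensor ideal generated by the relations of $A$ is therefore the product of the factors with $x^k=0$ in $A$. The remaining monomials are squarefree, so the quotient is $\mathrm{Sp}^{M_A}$. This quotient has the presentable version of property 2.

Let $\mathcal R[A]$ be its subcategory of $\omega_1$-compact objects. An algebra map $\mathrm{Sp}^{M_A}\to\operatorname{Ind}_{\omega_1}\mathcal D$ preserves $\omega_1$-compact objects exactly when every $d_i$ lies in $\mathcal D$. This gives property 2. ∎

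Augment $\mathcal R[A]$ by $x_i\mapsto0$. Let $\mathrm{Weil}_{\mathcal R}\subset\operatorname{CAlg}(\mathrm{St})_{/\mathcal R}$ be the full subcategory on these objects. By the lemma, $\mathcal R$ is a zero object, and $\mathcal R[A\otimes A']$ is the coproduct $\mathcal R[A]\otimes\mathcal R[A']$.

The component of $0$ in $\mathcal R^\simeq$ is contractible. So a morphism $\mathcal R[A]\to\mathcal R[B]$ is a tuple of objects
$$e_i=\bigoplus_{m\ne1}E_{i,m}\otimes m$$
satisfying the relations of $A$. A direct sum vanishes exactly when its summands do. Hence the mapping spaces of $\mathrm{Weil}_{\mathcal R}$ are the spaces of families satisfying $(*)$.

The smash product makes $\mathcal R$ a commutative monoid in $\mathbb X$. By (T2), $T^A\mathcal R$ inherits a symmetric monoidal structure, and
$$P_A\colon\operatorname{Fun}(\mathcal S^n,\mathcal R)\to T^A\mathcal R$$
is symmetric monoidal for the objectwise product on its source. Thus the product in $T^A\mathcal R$ is $P_A$ of the objectwise product. It preserves countable colimits in each variable, so $T^A\mathcal R\in\operatorname{CAlg}(\mathrm{St})$.

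**Lemma 3.2.** There is an equivalence of algebras $\mathcal R[A]\simeq T^A\mathcal R$ sending $x_i$ to the functor $X\mapsto\Sigma^\infty X_i$.

*Proof.* Suppose $i,j$ lie in the same block $I$. Then
$$P_1^I(\Sigma^\infty X_i\wedge X_j)\simeq\operatorname{colim}_k\Sigma^{k}\Sigma^\infty X_i\wedge X_j\simeq0$$
by connectivity. Lemma 3.1 therefore gives an algebra map.

For $\mathcal C\in\mathrm{St}$, the ∞-category $\operatorname{Exc}(\mathcal S^I,\mathcal C)$ splits as the product of its constant functors and its reduced functors. The reduced excisive functors are the right exact ones, and these form $\mathcal C^I$. Thus
$$\mathcal C\times\mathcal C^I\to\operatorname{Exc}(\mathcal S^I,\mathcal C),\qquad (c,(c_i))\mapsto\Big(X\mapsto c\oplus\bigoplus_i X_i\otimes c_i\Big)$$
is an equivalence. Applying this to each block in turn, we see that $(E_m)\mapsto\bigoplus E_m\otimes\Sigma^\infty X^m$ is an equivalence $\mathcal R^{M_A}\to T^A\mathcal R$. This is the underlying functor of our algebra map. ∎

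We identify $T^A\mathcal R$ with $\mathcal R[A]$ from now on.

## 4. Proof of Theorem B

For $\mathcal D\in\mathbb X$, put $h_{\mathcal D}=\operatorname{Fun}_\omega(\mathcal D,-)\colon\mathbb X\to\mathrm{Cat}_\infty$. Write $\operatorname{Nat}$ for mapping spaces in $\operatorname{Fun}(\mathbb X,\mathrm{Cat}_\infty)$. Throughout this section, $A$ has $n$ generators and $B$ has $n'$ generators.

### A Yoneda lemma

The functor $h_{\mathcal D}$ records noninvertible transformations, so the ordinary Yoneda lemma for $\mathbb X$ does not apply to it directly.

**Lemma 4.1.** Evaluation at $\mathrm{id}_{\mathcal D}$ is an equivalence $\operatorname{Nat}(h_{\mathcal D},T^B)\simeq(T^B\mathcal D)^\simeq$. The transformation corresponding to $e\colon\mathcal S^{n'}\to\mathcal D$ is $\theta_e(F)=P_B(Fe)$.

*Proof.* The posets $[k]$ are differentiable, and every sequence in them is eventually constant. So $\Delta$ is a full subcategory of $\mathbb X$, and
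$$\operatorname{Map}([k],h_{\mathcal D}\mathcal C)\simeq\operatorname{Map}_{\mathbb X}(\mathcal D\times[k],\mathcal C).$$
Embed $\mathrm{Cat}_\infty$ fully faithfully in simplicial spaces as the complete Segal spaces. The ordinary Yoneda lemma, applied in each simplicial degree, gives
$$\operatorname{Nat}(h_{\mathcal D},T^B)\simeq\int_{[k]\in\Delta}\operatorname{Map}\big([k],T^B(\mathcal D\times[k])\big).$$

Every functor from a pointed ∞-category to a poset is constant. Hence $T^B(\mathcal D\times[k])\simeq T^B\mathcal D\times[k]$, naturally in $[k]$. The end is therefore the product
$$\lim_{[k]\in\Delta^{op}}\operatorname{Map}([k],T^B\mathcal D)\ \times\ \operatorname{End}(\mathrm{id}_\Delta).$$
The first factor is $(T^B\mathcal D)^\simeq$, because $[0]$ is terminal in $\Delta$. The second is a point, because a natural endomorphism of $\mathrm{id}_\Delta$ fixes all vertices.

The resulting equivalence is evaluation in degree $0$, that is, at $\mathrm{id}_{\mathcal D}$. Finally, $\theta_e$ is natural by (T2) and sends $\mathrm{id}_{\mathcal D}$ to $e$. ∎

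### A presentation by jets

Put $h=h_{\mathcal R^n}$, and define the natural transformation
$$j_A\colon h\to T^A,\qquad j_A(F)=P_A\big(F\circ(\Sigma^\infty)^n\big).$$
Note that $j_A(\mathrm{pr}_i)=x_i\in T^A\mathcal R$.

**Lemma 4.2.** For each $\mathcal C$, the functor $j_A\colon h\mathcal C\to T^A\mathcal C$ has a fully faithful right adjoint, which preserves finite limits and sequential colimits. The unit is the map $F\to P_AF$ given by excisive approximation in each block of $\mathcal R^n$.

*Proof.* Let $\mathcal F$ be the ∞-category of finite spectra. We first show that restriction $h\mathcal C\to\operatorname{Fun}(\mathcal F^n,\mathcal C)$ is an equivalence.

Write $X\in\mathcal R^n$ as a sequential colimit of objects $X_k\in\mathcal F^n$. By compactness, this sequence is cofinal in $(\mathcal F^n)_{/X}$. So each $G\colon\mathcal F^n\to\mathcal C$ has a left Kan extension, given by $\hat G(X)=\operatorname{colim}G(X_k)$. Moreover, each member of $h\mathcal C$ is the left Kan extension of its restriction.

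Conversely, $\hat G(X)$ is the colimit of $G$ weighted by $\operatorname{Map}(-,X)|_{\mathcal F^n}$. This weight preserves sequential colimits in $X$, so $\hat G\in h\mathcal C$. This proves the equivalence.

Next we show that $\Sigma^\infty$ induces an equivalence $\operatorname{Exc}(\mathcal F^I,\mathcal C)\simeq\operatorname{Exc}(\mathcal S^I,\mathcal C)$. We have
$$\mathcal F^I=\operatorname{colim}\big(\mathcal S^I\xrightarrow{\Sigma}\mathcal S^I\xrightarrow{\Sigma}\cdots\big),$$
and every pushout square in $\mathcal F^I$ comes from a pushout square at a finite stage. So $\operatorname{Exc}(\mathcal F^I,\mathcal C)$ is the limit of copies of $\operatorname{Exc}(\mathcal S^I,\mathcal C)$ along $\Sigma^*$. By excision, $\Sigma^*$ is an equivalence, with inverse $G\mapsto G(*)\times_{G(-)}G(*)$. This proves the claim.

Applying the claim to each block identifies $T^A\mathcal C$ with the blockwise excisive functors on $\mathcal F^n$. These form a reflective subcategory of $\operatorname{Fun}(\mathcal F^n,\mathcal C)$, closed under finite limits and sequential colimits. The formula for $P_1^I$ commutes with restriction along $\mathcal S^n\to\mathcal F^n\to\mathcal R^n$, because these functors preserve zero objects and suspension in each block. So $j_A$ is identified with the reflection. ∎

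Call $e=(e_1,\dots,e_n)\in T^B(\mathcal R^n)=\mathcal R[B]^n$ *admissible* if, for every $\mathcal C$, the functor $\theta_e\colon h\mathcal C\to T^B\mathcal C$ inverts $j_A$-equivalences.

**Lemma 4.3.** The map
$$\operatorname{Map}_{\operatorname{End}(\mathbb X)}(T^A,T^B)\to(\mathcal R[B]^\simeq)^n,\qquad\alpha\mapsto(\alpha_{\mathcal R}(x_i))_i,$$
is a monomorphism whose image consists of the admissible tuples. Each component of each such $\alpha$ preserves finite limits.

*Proof.* Let $w\mathcal C\subset\operatorname{Fun}([1],h\mathcal C)$ be the full subcategory of $j_A$-equivalences. This is a subfunctor, by naturality of $j_A$. A reflective localization is the universal functor inverting its local equivalences [HTT, 5.2.7.12]. So Lemma 4.2 gives an objectwise pushout
$$T^A\simeq h\sqcup_{w\times[1]}w. \tag{1}$$

It follows that $j_A^*\colon\operatorname{Nat}(T^A,T^B)\to\operatorname{Nat}(h,T^B)$ is a base change of the monomorphism $\operatorname{Nat}(w,T^B)\to\operatorname{Nat}(w,(T^B)^{[1]})$. Thus $j_A^*$ is a monomorphism, and its image consists of the transformations that invert $j_A$-equivalences.

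Under Lemma 4.1, $\alpha j_A$ corresponds to $e=\alpha(j_A(\mathrm{id}))$. Naturality with respect to $\mathrm{pr}_i$ gives $e_i=\alpha_{\mathcal R}(x_i)$.

Finally, $\alpha_{\mathcal C}$ is the composite of the right adjoint of $j_A$ with $\theta_e$. Both preserve finite limits and sequential colimits. In particular, every point of $\operatorname{Nat}(T^A,T^B)$ is a morphism in $\operatorname{End}(\mathbb X)$. ∎

### The admissible tuples

**Proposition 4.4.** A tuple $e$ is admissible if and only if both of the following hold:

- $e_i(*)\simeq0$ for all $i$;
- $e_i\otimes e_j\simeq0$ in $\mathcal R[B]$ whenever $x_ix_j=0$ in $A$.

*Proof of necessity.* The functor $\tau_{\le k}\circ\mathrm{pr}_i\colon\mathcal R^n\to\mathcal R$ preserves sequential colimits. It is sent to zero by $j_A$, because $\tau_{\le k}\Sigma^t\Sigma^\infty X_i=0$ for $t>k$. Admissibility gives $P_B(\tau_{\le k}e_i)\simeq0$. Evaluating at $*$ gives $\tau_{\le k}e_i(*)\simeq0$ for every $k$, and hence $e_i(*)\simeq0$.

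If $x_ix_j=0$, then $j_A(\mathrm{pr}_i\otimes\mathrm{pr}_j)\simeq0$ by Lemma 3.2. Applying $\theta_e$ gives the second condition.

*Proof of sufficiency.* It is enough to prove that
$$Fe\to(P_1^IF)e\quad\text{is a }P_B\text{-equivalence} \tag{2}$$
for every $F\in h\mathcal C$ and every block $I$ of $A$. Indeed, $\theta_e$ then inverts every unit $F\to P_AF$, and hence every $j_A$-equivalence.

**Step 1: reduction to one block.** Write $\mathcal R^n=\mathcal R^I\times\mathcal R^{I'}$, and put $\mathcal C'=\operatorname{Fun}_\omega(\mathcal R^{I'},\mathcal C)$. Let $F^\sharp\colon\mathcal R^I\to\mathcal C'$ be the transpose of $F$. Then $(P_1^IF)^\sharp=P_1(F^\sharp)$, and
$$Fe=\mathrm{ev}\circ(F^\sharp e_I,e_{I'}).$$
The evaluation functor $\mathcal C'\times\mathcal R^{I'}\to\mathcal C$ preserves sequential colimits, since the diagonal of $\mathbb N\times\mathbb N$ is cofinal. By (T1), it suffices to treat $F^\sharp$ and $e_I$. We may thus assume $A=W^I$, so that $e_i\otimes e_j\simeq0$ in $\mathcal R[B]$ for all $i,j$.

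**Step 2: reduction to reduced functors.** The functor $F$ lifts to a reduced functor into the pointed differentiable ∞-category $(\mathcal C_{/F(0)})_*$. The forgetful functor to $\mathcal C$ preserves pullbacks and sequential colimits. It therefore commutes with $P_1$, and it preserves $P_B$-equivalences by (T1). So we may assume that $\mathcal C$ is pointed and $F$ is reduced.

**Step 3: reduction to homogeneous functors.** Choose $N\ge1$ at least as large as the number of blocks of $B$. By (G2), every $P_N$-equivalence is a $P_B$-equivalence. Since $e$ is reduced, (G1) shows that $Fe\to(P_NF)e$ is a $P_B$-equivalence.

As $P_B$ is left exact, it remains to show that $P_B(He)\simeq*$ for the functor $H$ in each fibre sequence
$$P_kF\to P_{k-1}F\to H,\qquad 2\le k\le N,$$
of (G3).

**Step 4: the homogeneous case.** Write $H$ in terms of $\Lambda$ as in (G4). We first check that $\Lambda$ preserves sequential colimits in each variable.

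Goodwillie's formula for $P_kF$ uses only finite limits, sequential colimits, and precomposition with joins. Hence each $P_kF$ preserves sequential colimits. So do $\Omega H=\operatorname{fib}(P_kF\to P_{k-1}F)$ and its cross-effects. By multilinearity,
$$\Omega^\infty\Sigma^t\Lambda(X^1,\dots,X^k)\simeq\operatorname{cr}_k(\Omega H)(\Sigma^{t+1}X^1,X^2,\dots,X^k).$$
The functors $\Omega^\infty\Sigma^t\colon\operatorname{Sp}(\mathcal C)\to\mathcal C$ preserve sequential colimits and are jointly conservative. This proves the check.

Thus $\Lambda$ preserves countable colimits in each variable, and corresponds to a morphism $(\mathcal R^I)^{\otimes k}\simeq\mathcal R^{I^k}\to\operatorname{Sp}(\mathcal C)$ in $\mathrm{St}$. Consequently there are objects $c_{i_1\dots i_k}\in\operatorname{Sp}(\mathcal C)$ with
$$\Lambda(e(Y),\dots,e(Y))\simeq\bigoplus_{i_1,\dots,i_k\in I}e_{i_1}(Y)\otimes\dots\otimes e_{i_k}(Y)\otimes c_{i_1\dots i_k}.$$

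Since $k\ge2$ and $P_B$ is symmetric monoidal on $\mathcal R$-valued functors, $P_B$ kills each objectwise product $e_{i_1}\otimes\dots\otimes e_{i_k}$. By (T1) it kills the displayed functor. Being a left adjoint, it then kills the $\Sigma_k$-homotopy orbits of that functor. Applying (T1) to $\Omega^\infty$ gives $P_B(He)\simeq*$. This proves (2). ∎

### Completion of the proof

Let $\mathcal W\subset\operatorname{End}(\mathbb X)$ be the full subcategory of functors equivalent to some $T^A$. It is a monoidal subcategory, since $\Phi_0$ is monoidal. By Lemma 4.3 and Proposition 4.4, $\mathrm{Id}=T^{\mathbb N}$ is a zero object of $\mathcal W$.

The objects of $\mathcal W$ preserve finite products. Evaluation at the commutative monoid $\mathcal R$ is therefore a functor from $\mathcal W$ to symmetric monoidal ∞-categories. By Lemma 4.3, it sends morphisms to exact functors preserving sequential colimits, so it lands in $\operatorname{CAlg}(\mathrm{St})$. Since $\mathrm{Id}$ is terminal, and its maps $T^A\mathcal R\to\mathcal R$ kill the $x_i$, we obtain an essentially surjective functor
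$$\mathrm{ev}_{\mathcal R}\colon\mathcal W\to\mathrm{Weil}_{\mathcal R}.$$

Both $\operatorname{Map}(T^A,T^B)$ and $\operatorname{Map}(\mathcal R[A],\mathcal R[B])$ embed, compatibly, in $(\mathcal R[B]^\simeq)^n$ by evaluation at the $x_i$. Their images agree by Lemmas 3.1 and 4.3 and Proposition 4.4. Hence $\mathrm{ev}_{\mathcal R}$ is an equivalence, and $(*)$ describes the mapping spaces of $\mathcal W$.

By (T3), the functor $\mathrm{ev}_{\mathcal R}\Phi_0$ is given on morphisms by $(K_{i,m})\mapsto(\Sigma^\infty_+K_{i,m})$. In particular, it carries $A\to A\otimes A'\leftarrow A'$ to a coproduct diagram. Since $\Phi_0\colon\mathrm{Weil}_\infty\to\mathcal W$ is monoidal and essentially surjective, composition makes $\mathcal W$ cocartesian.

By Lemma 2.1, $\mathrm{ev}_{\mathcal R}$ is therefore a monoidal equivalence. Its inverse is the extension asserted in Theorem B. ∎

## 5. Proof of Theorem C

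Give $\mathrm{Weil}_\infty$ its cocartesian symmetric monoidal structure. Let $\Phi\colon\mathrm{Weil}_\infty\to\mathcal V$ be symmetric monoidal, with $\mathcal V$ as in Theorem C. Put
$$\bar\Phi(A)=\operatorname{cofib}(\mathbf 1\to\Phi(A)),\qquad L=\bar\Phi(W),$$
and let $\pi\colon\Phi(W)\to L$ be the quotient map.

**Definition.** The functor $\Phi$ has *rank one* if it satisfies the following three conditions.

**(a)** For each finite set $J$, the map
$$\big(\Phi(\epsilon),(\pi\Phi(\mathrm{pr}_j))_{j\in J}\big)\colon\Phi(W^J)\to\mathbf 1\oplus L^{\oplus J}$$
is an equivalence. We then write $s\colon L\to\Phi(W)$ for the summand inclusion, so that $\pi s\simeq\mathrm{id}$ and $\Phi(\epsilon)s\simeq0$.

**(b)** The map $\lambda=(\pi\otimes\pi)\Phi(\ell)s\colon L\to L\otimes L$ is an equivalence.

**(c)** The object $L$ is $\otimes$-invertible.

The functor $U$ of (W3) has rank one, with $L=\mathbf 1$ and $\lambda$ the identity.

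### Two consequences of (a) and (b)

Let $t$ denote the generator of the last factor of $A\otimes W$, and define
$$\kappa_A\colon W^{M_A}\to A\otimes W,\qquad x_m\mapsto mt .$$
This exhibits $W^{M_A}$ as the fibre of $1\otimes\epsilon\colon A\otimes W\to A$. Indeed, by (W1), a map into $A\otimes W$ with zero composite to $A$ is a family of finite sets supported on the monomials $mt$. Every such family is allowed, since all products of these monomials vanish. The same families describe maps into $W^{M_A}$.

By functoriality of fibres, we obtain a functor $K\colon\mathrm{Weil}_\infty\to\mathrm{Sq}$ with $K(A)=W^{M_A}$, and $\kappa$ is natural. Since $\mathbb N$ is initial, the square
$$\begin{array}{ccc}\mathbb N&\longrightarrow&K(A)\\ \downarrow&&\downarrow{\scriptstyle\kappa_A}\\ A&\longrightarrow&A\otimes W\end{array}$$
commutes naturally in $A$. Applying $\Phi$ and taking horizontal cofibres gives a natural transformation
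$$\bar\kappa_A\colon\bar\Phi(K(A))\to\Phi(A)\otimes L .$$

**Lemma 5.1.** Suppose $\Phi$ satisfies (a) and (b). Then $\bar\kappa$ is an equivalence, and the cyclic permutation of $L^{\otimes3}$ is homotopic to the identity.

*Proof.* Both claims can be checked in the homotopy category of $\mathcal V$, where we now work.

By (a), $\Phi(W\otimes W)=\mathbf 1\oplus L\oplus L\oplus L^{\otimes2}$. The maps $(1\otimes\epsilon)\ell$ and $(\epsilon\otimes1)\ell$ factor through $\epsilon$. So the first three components of $\Phi(\ell)s$ vanish, and $\Phi(\ell)s=(s\otimes s)\lambda$.

For $d\geq1$, let $\ell_d\colon W\to W^{\otimes d}$ send $x$ to the product of the generators. Since $\ell_{d+1}=(\ell_d\otimes1)\ell$, induction gives
$$\Phi(\ell_d)s=s^{\otimes d}\lambda_d, \tag{3}$$
where $\lambda_1=\mathrm{id}$ and $\lambda_{d+1}=(\lambda_d\otimes1)\lambda$. Each $\lambda_d\colon L\to L^{\otimes d}$ is an equivalence, by (b).

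For a monomial $m\in M_A$ of degree $|m|$, let $\iota_m\colon W^{\otimes|m|}\to A$ pick out its factors. Composing with the projections shows that the maps $\Phi(\iota_{x_j})s$ are the summand inclusions in (a). Taking tensor products over the blocks gives
$$\Phi(A)\simeq\bigoplus_{m\in M_A}L^{\otimes|m|},$$
with summand inclusions $\Phi(\iota_m)s^{\otimes|m|}$. Likewise $\bar\Phi(K(A))\simeq\bigoplus_{m\in M_A}L$.

The restriction of $\kappa_A$ to the copy of $W$ indexed by $m$ is $(\iota_m\otimes1)\ell_{|m|+1}$. By (3), it follows that $\bar\kappa_A=\bigoplus_m\lambda_{|m|+1}$, which is an equivalence.

Finally, the cyclic permutation $\tau$ of $W^{\otimes3}$ satisfies $\tau\ell_3\simeq\ell_3$. Composing (3) with $\pi^{\otimes3}$ gives $\tau\lambda_3=\lambda_3$. As $\lambda_3$ is invertible, $\tau$ is the identity of $L^{\otimes3}$. ∎

### The universal rank one functor

We use two results about presentable ∞-categories.

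**(P1)** $\mathrm{CMon}$ is initial among semiadditive presentably symmetric monoidal ∞-categories [GGN, §§4–5]. Its full subcategory of finitely generated free objects is $\operatorname{Span}(\mathrm{Fin})$, and it is the free sifted cocompletion of this subcategory [Cr]. For semiadditive presentable $\mathcal V$, colimit-preserving functors $\mathrm{CMon}\to\mathcal V$ are classified by their value on $\mathbf 1$. The same therefore holds for functors $\operatorname{Span}(\mathrm{Fin})\to\mathcal V$ preserving finite coproducts.

**(P2)** Let $\mathcal P$ be presentably symmetric monoidal and let $L\in\mathcal P$. There is an algebra $\mathcal P[L^{-1}]$ under $\mathcal P$ such that maps out of it are precisely the maps out of $\mathcal P$ that make $L$ invertible. If the cyclic permutation of $L^{\otimes3}$ is homotopic to the identity, then in $\mathrm{Pr}^L$, and under $\mathcal P$,
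$$\mathcal P[L^{-1}]\simeq\operatorname{colim}\big(\mathcal P\xrightarrow{-\otimes L}\mathcal P\xrightarrow{-\otimes L}\cdots\big).$$
This is [R, Proposition 2.9 and Corollary 2.22].

*Proof of Theorem C.* Give $\operatorname{Fun}(\mathrm{Weil}_\infty^{op},\mathrm{CMon})$ the Day convolution. Maps from it to $\mathcal V$ in $\operatorname{CAlg}(\mathrm{Pr}^L)$ are the same as symmetric monoidal functors $\mathrm{Weil}_\infty\to\mathcal V$, by [HA, 4.8.1.12] and (P1).

Localize it at the maps in (a), tensored with all representables. Then localize at the map in (b), tensored with the images of all representables. Both localizations are accessible and symmetric monoidal. Call the result $\mathcal P$. It receives the universal functor
$$\Psi\colon\mathrm{Weil}_\infty\to\mathcal P$$
satisfying (a) and (b). Put $L=\bar\Psi(W)$.

The space in Theorem C is $\operatorname{Map}_{\operatorname{CAlg}(\mathrm{Pr}^L)}(\mathcal P[L^{-1}],\mathcal V)$. By (P1), it suffices to prove that the unit map $\mathrm{CMon}\to\mathcal P[L^{-1}]$ is an equivalence. This can be checked on underlying ∞-categories.

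The rank one functor $U$ gives a colimit-preserving functor $u\colon\mathcal P\to\mathrm{CMon}$ with $u\Psi\simeq U$ and $u(L)\simeq\mathbf 1$. Let $i\colon\mathrm{CMon}\to\mathcal P$ be the colimit-preserving functor with $i(\mathbf 1)=L$. Then
$$ui\simeq\mathrm{id}. \tag{4}$$

By (a), the functors $\bar\Psi|_{\mathrm{Sq}}$ and $i\bar U|_{\mathrm{Sq}}$ preserve finite coproducts. Both send $W$ to $L$, so they are equivalent by (P1). Applying Lemma 5.1 to $\Psi$ and to $U$ gives equivalences, natural in $A$,
$$\Psi(A)\otimes L\simeq\bar\Psi(K(A))\simeq i\bar U(K(A))\simeq iU(A)\simeq iu\Psi(A).$$
Restriction along $\Psi$ is fully faithful on colimit-preserving functors $\mathcal P\to\mathcal P$. Hence
$$iu\simeq-\otimes L. \tag{5}$$

By Lemma 5.1, (P2) and (5), the ∞-category $\mathcal P[L^{-1}]$ is the colimit of
$$\mathrm{CMon}\xrightarrow{i}\mathcal P\xrightarrow{u}\mathrm{CMon}\xrightarrow{i}\mathcal P\xrightarrow{u}\cdots .$$
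By (4), the cofinal subsequence of copies of $\mathrm{CMon}$ consists of equivalences. So the composite $\mathrm{CMon}\xrightarrow{i}\mathcal P\to\mathcal P[L^{-1}]$ is an equivalence.

This composite sends $\mathbf 1$ to $L$. By (P1), it is the unit map followed by the equivalence $-\otimes L$. Thus the unit map is an equivalence. ∎

## 6. Proof of Theorem A

**Proposition 6.1.** The space of monoidal functors $\Phi\colon\mathrm{Weil}_\infty\to\mathrm{Weil}_{\mathcal R}$ that preserve the tangent pullbacks and satisfy $\Phi(W)\simeq\mathcal R[W]$ is contractible.

*Proof.* This space contains $\mathrm{ev}_{\mathcal R}\Phi_0$, so it is nonempty.

By Lemma 2.1, it is a union of components of the space of functors $\mathrm{Weil}_\infty\to\operatorname{CAlg}(\mathrm{St})_{/\mathcal R}$ preserving finite coproducts. The augmentations carry no further information, because the terminal object $\mathbb N$ goes to the initial algebra $\mathcal R$. Our space therefore embeds in the space of symmetric monoidal functors $\mathrm{Weil}_\infty\to\mathrm{St}$. By Theorem C, it suffices to show that each such $\Phi$ has rank one.

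Choose an identification $\Phi(W)=\mathcal R[W]=\mathcal R\oplus\mathcal Rx$. Then $L\simeq\mathcal R$, which gives (c).

Condition $(*)$ is vacuous when $B=W^J$. So the projections exhibit $\mathcal R[W^J]$ as a product of copies of $\mathcal R[W]$ in $\mathrm{Weil}_{\mathcal R}$. The maps $\Phi(\mathrm{pr}_j)$ exhibit $\Phi(W^J)$ as the same product, since $\Phi$ preserves the product squares in (W2). Thus $\Phi(W^J)\simeq\mathcal R[W^J]$, compatibly with the projections. This gives (a). The identification also respects the inclusions $W\to W^J$, since these are determined by their projections.

Since $\Phi$ preserves coproducts, $\Phi(W\otimes W)=\mathcal R[a,b]/(a^2,b^2)$, compatibly with the two inclusions and the two projections. The composites of $\ell$ with both projections are zero. Hence
$$\Phi(\ell)(x)\simeq E\otimes ab$$
for a countable spectrum $E$, and $\lambda$ is the functor $E\otimes-\colon\mathcal R\to\mathcal R$. Restricting $\mu$ along the two inclusions of $W$ gives
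$$\Phi(\mu)(x_1)\simeq E\otimes ab,\qquad\Phi(\mu)(x_2)\simeq b .$$

The morphism $\mathcal R[W]\to\mathcal R[W\otimes W]$ given by $x\mapsto ab$ has zero composite with $\Phi(1\otimes\epsilon)$. Since $\Phi$ preserves the fibre sequence in (W2), this morphism lifts through $\Phi(\mu)$. Write the lift as
$$x\mapsto (E'\otimes x_1)\oplus(E''\otimes x_2).$$
Comparing coefficients of $ab$ gives $E'\otimes E\simeq\mathbb S$. So $E$ is invertible, which gives (b). ∎

*Proof of Theorem A(1).* Let $\Phi$ be a tangent structure with $\Phi(W)\simeq T$. We show that it takes values in $\mathcal W$.

Since $\operatorname{Map}(T,\mathrm{Id})$ is contractible, the equivalence $\Phi(W)\simeq T$ respects the projections. Objectwise pullbacks are pullbacks in $\operatorname{End}(\mathbb X)$. Hence $\Phi(W^J)$ and $T^{W^J}$ are both the $J$-fold fibre power of $T$ over $\mathrm{Id}$, and so are equivalent. Monoidality then gives $\Phi(A)\simeq T^A$ for each $A$.

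Thus $\Phi$ factors through the full subcategory $\mathcal W\simeq\mathrm{Weil}_{\mathcal R}$, and it sends tangent pullbacks to pullbacks there. The space in (1) is therefore a union of components of the contractible space of Proposition 6.1. It contains $\Phi_0$, so it is contractible. ∎

*Proof of Theorem A(2).* Since $\operatorname{Map}(T,\mathrm{Id})$ is contractible, the component of $(T,p)$ in $(\operatorname{End}(\mathbb X)_{/\mathrm{Id}})^\simeq$ is $B\!\operatorname{Aut}(T)$. The space in (2) is the homotopy fibre of the forgetful map from the contractible space in (1) to this component. It is therefore $\operatorname{Aut}(T)$.

By Theorem B, $\operatorname{Map}(T,T)\simeq\mathcal R^\simeq$, where $E$ corresponds to $x\mapsto E\otimes x$. Composition corresponds to the smash product. The invertible components are those of the invertible spectra, namely the spheres $S^k$ for $k\in\mathbb Z$. Hence $\operatorname{Aut}(T)\simeq\operatorname{Pic}(\mathbb S)$. ∎

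The components in (2) can be seen explicitly. Transporting $\Phi_0$ along the automorphism $x\mapsto S^k\otimes x$ changes its vertical lift to $x\mapsto S^k\otimes ab$. By Theorem B, these transformations $T\to T^2$ are pairwise inequivalent.

*Proof of Theorem A(3).* Let $\mathbf X$ be the $(\infty,2)$-category of differentiable ∞-categories, with mapping ∞-categories $\operatorname{Fun}_\omega(\mathcal C,\mathcal D)$. Let $\operatorname{End}(\mathbf X)$ be its monoidal ∞-category of $2$-endofunctors and strong transformations.

In [BBC, Ch. 12] the $T^A$ are constructed as $2$-functors by the same objectwise localization. In particular $P_A$, $j_A$ and $\theta_e$ are $2$-natural. Let $\mathcal W_2\subset\operatorname{End}(\mathbf X)$ be the full subcategory of objects equivalent to some $T^A$.

The proof of Lemma 4.3 applies to $\mathcal W_2$. The enriched Yoneda lemma [H] replaces Lemma 4.1. The pushout (1) is also a pushout of $\mathrm{Cat}_\infty$-valued $2$-functors, since their colimits are computed objectwise.

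Thus $\operatorname{Map}_{\mathcal W_2}(T^A,T^B)$ embeds in $(\mathcal R[B]^\simeq)^n$ with image the admissible tuples, exactly as $\operatorname{Map}_{\mathcal W}(T^A,T^B)$ does. The monoidal restriction functor $\mathcal W_2\to\mathcal W$ is therefore an equivalence.

A tangent structure on $\mathbf X$ is a monoidal functor to $\operatorname{End}(\mathbf X)$ satisfying a condition which implies that tangent pullbacks go to pullbacks [BBC, Ch. 6]. The Goodwillie tangent structure is one such functor. The proofs of (1) and (2) now apply with $\mathcal W_2$ in place of $\mathcal W$. ∎

## References

Numbers in [BBC] refer to the revised version, which uses $\mathrm{Weil}_\infty$.

- **[AC]** G. Arone and M. Ching, *Operads and chain rules for the calculus of functors*, Astérisque 338 (2011).
- **[ArC]** K. Arro and M. Ching, *Differential bundles in Goodwillie calculus*, abstract, Category Theory 2024.
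- **[BBC]** K. Bauer, M. Burke and M. Ching, *Tangent ∞-categories and Goodwillie calculus*, arXiv:2101.07819.
- **[C]** M. Ching, *Dual tangent structures for ∞-toposes*, preprint (2021).
- **[Cr]** J. Cranch, *Algebraic theories and (∞,1)-categories*, PhD thesis, University of Sheffield, arXiv:1011.3243.
- **[GGN]** D. Gepner, M. Groth and T. Nikolaus, *Universality of multiplicative infinite loop space machines*, Algebr. Geom. Topol. 15 (2015), 3107–3153.
- **[H]** V. Hinich, *Yoneda lemma for enriched ∞-categories*, Adv. Math. 367 (2020), 107129.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- **[KMS]** I. Kolář, P. Michor and J. Slovák, *Natural Operations in Differential Geometry*, Springer, 1993.
- **[LL]** M. Lanfranchi and J.-S. P. Lemay, *Representable tangent structures for affine schemes*, arXiv:2505.09080.
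- **[R]** M. Robalo, *K-theory and the bridge from motives to noncommutative motives*, Adv. Math. 269 (2015), 399–550.
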